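# Strong Fairness and Completeness for Termination in the Linear π-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciccone and Padovani proved that a well-typed process of the linear π-calculus πLIN can always still terminate. We keep their calculus, types and typing rules, and improve the theorem in three ways. Under a strictly weaker validity condition, every run whose choices are strongly fair does terminate. A still weaker condition, which contains both theirs and the later measure-based discipline, gives their original conclusion. Finally, we prove converses: for finite-state networks with any number of components, typability characterises both fair termination and termination under strong fairness. The two conditions in these characterisations are EXPTIME-complete and PSPACE-complete, respectively.

## 1. Known and new results

### Known results

Call a process $P$ with interface $z:\mathbf 1$ *fairly terminating* if

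$$\text{every reduct of } P \text{ can reduce to } \mathsf{close}\,z. \tag{FT}$$

Ciccone and Padovani [CP22] type πLIN with the rules of the infinitary logic μMALL^∞ and a rule for choice. They prove (FT) under a rank-based condition on infinite branches, which we call *CP-validity*. They note that it rejects a player who plays until it wins.

There are other type systems for (FT), covering binary, multiparty and client–server sessions [CP22b, CDP22, Pad23]. The later logic-based systems of Dagnino and Padovani [DP24] and of Padovani and Zavattaro [PZ25] use numerical measures in place of the branch condition. This handles protocols whose termination is negotiated, and [DP24] proves relative completeness for a class of well-behaved processes. Different properties are treated in [DLP24] (almost-sure termination, with probabilistic types) and [PY26] (a complete characterisation of liveness by global types).

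Property (FT) is termination under full fairness, the strongest fairness assumption. It does not imply termination under strong fairness (Example 2 below).

### New results

Section 4 defines three conditions on derivations: *S-validity* (strong fairness), *G-validity* (games) and *M-validity* (games with measures). Like CP-validity, each is closed under cut, so components are checked separately.

A *lineage* of a run is an infinite chain of sequential processes, each a continuation or child of the previous one. A run is *strongly fair* if every lineage that meets a choice site infinitely often takes both sides of it infinitely often. Nothing is assumed about the interleaving of parallel processes.

**Theorem A (soundness).** Let $D$ derive $P\vdash z:\mathbf 1$.

1. If $D$ is S-valid, every strongly fair run of $P$ is finite and ends in $\mathsf{close}\,z$.
2. If $D$ is M-valid, $P$ satisfies (FT).
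3. If $P$ is given by finitely many equations, then
$$\text{CP-valid}\Rightarrow\text{S-valid}\Rightarrow\text{G-valid}\Rightarrow\text{M-valid}.$$
Each implication is strict, even if the process may be retyped. For arbitrary $P$, CP-validity implies G-validity, and the measure discipline of Section 4 implies M-validity.

A *network* is a finite tree of untyped finite-state processes that exchange tags. An *annotation* types it, inserting the unfolding prefixes that πLIN requires and removing unreachable code. Section 5 gives the definitions.

**Theorem B (completeness).**

1. A network satisfies (FT) if and only if it has a G-valid annotation.
2. All strongly fair runs of a network end in $\mathsf{close}\,z$ if and only if it has an S-valid annotation.

The annotations can be chosen finitely presented.

Thus, on networks, G-validity accepts every program that any sound type system for (FT) can accept.

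**Theorem C (complexity).** For finitely presented derivations, S-validity is PSPACE-complete and G-validity is EXPTIME-complete.

### Credit

Theorem A rests on Theorem 2: every infinite execution has an invalid lineage. Its proof adapts the truth-semantic argument of Baelde, Doumane and Saurin [BDS16], using games in the style of [NW96]. It does not invoke cut elimination. A related analysis of progress appears in [CL26].

Soundness of G-validity alone could also be obtained by the choice-resolution method of [CP22]. Tellez and Brotherston [TB20] restrict a cyclic proof condition to fair paths in a program logic. Theorem B uses an idea from assume–guarantee completeness [NT10], namely taking a subsystem's traces as its interface. PSPACE-hardness is due to [NST19], and our EXPTIME reduction extends the Boolean-program method of [LJB01, NST19].

## 2. The calculus and its executions

### Derivations

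Formulas are the closed expressions built from $\mathbf 0,\top,\mathbf 1,\bot,\oplus,\&,\otimes,⅋,\mu,\nu$ and variables, with the usual duality. A *derivation* is a possibly infinite tree built from the rules of [CP22] below. We write $+$ for choice.

| Process | Context | Premises |
|---|---|---|
| x↔y | x:φ, y:φ^⊥ | none |
| (x)(P ∥ Q) | Γ, Δ | P ⊢ Γ, x:φ and Q ⊢ Δ, x:φ^⊥ |
| P + Q | Γ | P ⊢ Γ and Q ⊢ Γ |
| close x | x:**1** | none |
| wait x.P | Γ, x:⊥ | P ⊢ Γ |
| fail x | Γ, x:⊤ | none |
| x⟨y,y′⟩(P ∥ Q) | Γ, Δ, x:φ⊗ψ | P ⊢ Γ, y:φ and Q ⊢ Δ, y′:ψ |
| x(y,y′).P | Γ, x:φ⅋ψ | P ⊢ Γ, y:φ, y′:ψ |
| x◁i.P | Γ, x:φ₁⊕φ₂ | P ⊢ Γ, x:φᵢ |
| x▷{P₁,P₂} | Γ, x:φ₁&φ₂ | Pᵢ ⊢ Γ, x:φᵢ for i = 1,2 |
| rec x.P | Γ, x:μX.φ | P ⊢ Γ, x:φ{μX.φ/X} |
| corec x.P | Γ, x:νX.φ | P ⊢ Γ, x:φ{νX.φ/X} |

The first three rules are *axiom*, *cut* and *choice*. In the others, $x$ is *principal*, and the names replacing it in a premise are its *continuations*. Continuations are fresh even when we write them $x$ again. We rename all binders apart, give the two ends of each cut different names, and call the resulting names *endpoints*. Each endpoint has one formula.

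A *path* of a formula repeatedly passes to an argument of a binary connective or unfolds a fixed point. We use two standard facts [Dou17; CL26, §2].

- On an infinite path, a unique fixed-point formula occurs infinitely often and is a subformula of all but finitely many formulas on the path. If it is a ν-formula, we speak of a *ν-path*.
- Exactly one of an infinite path and its dual is a ν-path.

A *branch* is an infinite path in the derivation, starting at any node. A *thread* follows an endpoint along a tail of a branch, moving to a continuation whenever the endpoint is principal. A branch is *valid* if some thread moves infinitely often and traces a ν-path. This is the notion of [CP22], where ancestry is recorded by addresses, taken fresh at cuts.

### Executions

We present reduction in multicut form. Fix a derivation $D$. A *configuration* is a finite set of nodes of $D$, joined into a tree by *wires*. A wire connects two endpoints with dual formulas, and each endpoint has at most one wire. The initial configuration is the root alone. There are four kinds of step.

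- **Cut.** Replace a cut node by its two premises and wire the new endpoints.
- **Choice.** Replace a choice node by one premise.
- **Communication.** Take two nodes whose principal endpoints are wired together. Replace them by their premises, keeping only the selected premise of a &-node, and wire corresponding continuations.
- **Link.** Delete an axiom that has a wire, together with its wires. If it had two, wire their other ends together.

Each step preserves the tree property. An *execution* is a sequence of steps from the initial configuration. The nodes it reaches form a finitely branching subtree of $D$. The infinite branches of that subtree are its *lineages*.

A term *displays* a configuration if it composes the processes at its nodes with one cut per wire, in any order, up to renaming and the symmetry of links.

**Lemma 1.** Let $R$ display $K$.

1. A πLIN reduction of $R$ is matched by finitely many cut steps and one other step.
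2. A cut step from $K$ leaves the displayed term unchanged. Any other step is matched by a reduction of $R$.
3. If the root context is $z:\mathbf 1$ and $K$ has no step, then $R=\mathsf{close}\,z$.

*Proof.* (1) The structural rules of πLIN flip links and reorder cuts. Applications under a prefix or choice can be postponed, because they change neither the outer constructor nor the free names of the guarded term. Open by cut steps the finitely many cuts that the reduction inspects. Structural rules then preserve the displayed configuration, and the redex is a choice, communication or link step.

(2) The appendix of [CP22] proves the following. If $C$ is a context made of cuts, and $x$ is free in $P$ and not bound by $C$, then $(x)(C[P]\parallel Q)$ can be rearranged into some $C'[(x)(P\parallel Q)]$. Apply this once for a link and twice for a communication. Cut and choice steps are immediate.

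(3) $K$ has no cut or choice node. Suppose it has $n\ge2$ nodes. Then it has no axiom either, so every node has a principal endpoint. That endpoint is wired: the only unwired endpoint has formula $\mathbf 1$, and a $\mathbf 1$-node has no other endpoint. There are $n-1$ wires, so some wire is principal at both ends, which gives a communication. Hence $n=1$, and the rule must be $\mathbf 1$. ∎

A *run* is a maximal reduction sequence, and we view it as an execution through Lemma 1. Optional cut steps only add lineages that end in an infinite sequence of cuts, so they do not affect strong fairness.

## 3. Every divergence has an invalid lineage

**Theorem 2.** In any derivation, with any root context, every infinite execution has a lineage that is not valid.

*Proof.* Wire each root endpoint to a new dummy node, which has one endpoint of the dual formula and never moves. The execution $K_0,K_1,\dots$ is otherwise unchanged, and now every endpoint of every $K_t$ is wired.

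**Cables.** Form a graph on all endpoints that ever appear. Its edges are the initial wires, the wires created by cut and communication steps, and one edge between the two endpoints of each deleted axiom. Call its connected components *cables*.

Every endpoint has degree at most 2. An endpoint that does not belong to a deleted axiom has degree 1, and we call it a *tip*. So a cable has at most two tips, and it is finite if it has two. Its endpoints carry just two formulas, which are dual. By induction on $t$, each wire of $K_t$ joins two endpoints of one cable.

Call a node *idle* if it appears and is never removed. Dummies are idle. The endpoints of idle nodes are tips, and every communication consumes two tips. Therefore:

> **(a)** At most one communication takes place on a cable. If one does, the cable contains no endpoint of an idle node.

**Idle nodes.** By König's lemma there is a lineage from the root. Let $r_t$ be its unique node in $K_t$. For an idle node $u\in K_t$, let $a(u)$ be the endpoint through which the tree path from $u$ to $r_t$ leaves $u$. This does not depend on $t$, because each step takes place inside one component of $K_t-u$.

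> **(b)** A cable contains $a(u)$ for at most one idle node $u$.

Suppose it contained $a(u)$ and $a(v)$ with $u\ne v$. It is then finite, and once all its axioms have been deleted, $a(u)$ is wired to $a(v)$. Each of $u,v$ then lies on the path from the other to $r_t$. This is impossible in a tree.

**A game.** A *position* is a cable together with one of its two formulas. Every endpoint determines a position, and wired endpoints determine opposite positions. Eve and Adam play as follows.

- Suppose a communication takes place on the cable, and let $e$ be the consumed endpoint with the current formula. Eve wins if that formula is $\mathbf 1$, and Adam wins if it is $\bot$. Otherwise play moves to the position of a continuation of $e$ created by that step. Adam chooses it for $\otimes$, and Eve for $⅋$. In the other cases it is unique.
- If no communication takes place on the cable, play ends. Declare one of its positions won by Eve and the other by Adam, in such a way that Eve wins the position of every $a(u)$. This is possible by (a) and (b).
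- Eve wins an infinite play if its formulas form a ν-path.

The winning condition is Borel, so the game is determined [Mar75]. The games from opposite positions are the same game with the players exchanged. Hence Adam wins from exactly one of any two opposite positions.

**The lineage.** We walk up from the root through reached nodes. For every endpoint of the current node, we maintain a winning strategy for Adam from its position. Such strategies exist at the root, whose endpoints are opposite to those of the dummies.

The current node $u$ is not idle, since Eve would win at $a(u)$. It is not a deleted axiom, whose endpoints have opposite positions. It is not a $\mathbf 1$-node removed by a communication, since Eve wins at its endpoint. So the execution replaces $u$ by one or two premises, and we continue as follows.

- At a cut, take the premise whose new endpoint is won by Adam, and pick a winning strategy for that endpoint.
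- At $\otimes$, take the premise containing the continuation selected by the strategy of the principal endpoint.
- Otherwise take the unique reached premise.

Continuations inherit the residual strategy of the principal endpoint. At $⅋$ both residuals are winning, because the move is Eve's. All other endpoints keep their strategies.

This produces a lineage. Any thread on it that moves infinitely often is a play consistent with a winning strategy of Adam, so it does not trace a ν-path. ∎

## 4. Validity conditions and soundness

### The conditions

**CP-validity [CP22].** *Rank* is the least assignment of values in $\mathbb N\cup\{\infty\}$ to nodes such that:

- leaves have rank 0, and unary rules preserve rank;
- & takes the maximum of its premises, while cut and $\otimes$ take the sum;
- a choice takes one plus the minimum.

$D$ is *CP-valid* if every branch with finitely many choices of finite rank is valid.

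**S-validity.** Assign to each choice node one of finitely many *sites*. For a process given by finitely many equations, the default site is the occurrence of $+$ from which the node comes. A branch is *strongly fair* if, at every site it meets infinitely often, it takes each side infinitely often. $D$ is *S-valid* if every strongly fair branch is valid.

**G-validity.** A *resolution from $u$* selects one premise of each choice node in the subtree at $u$. $D$ is *G-valid* if every node $u$ has a resolution such that all branches from $u$ that obey it are valid.

**M-validity.** Give each occurrence of $\mathbf 1,\bot,\otimes,⅋,\mu,\nu$ in a formula a weight in $\mathbb N$. Give each occurrence of $\oplus$ and & one weight per tag. Duality and unfolding preserve weights, and threads ignore them. Give each node $u$ a measure $p(u)\in\mathbb N$.

Let $m$ denote the weight of the principal connective, for the relevant tag. The *slack* of the edge from $u$ to a premise $u'$ is

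$$p(u)-p(u')-p(u'')+\delta .$$

Here $u''$ is the other premise of a cut or $\otimes$, and that term is omitted for other rules. We put $\delta=-m$ for the outputs $\otimes,\oplus,\mu$, $\delta=m$ for the inputs $\bot,⅋,\&,\nu$, and $\delta=0$ for cut and choice. A $\mathbf 1$-leaf is an output with slack $p(u)-m$.

$D$ is *M-valid* if weights and measures can be chosen so that:

- all slacks are nonnegative, except possibly on edges leaving choices;
- every node has a resolution that selects only edges of nonnegative slack, and each branch from that node obeying it is valid or has infinitely many edges of positive slack.

**The measure discipline.** This accounting comes from [DP24, PZ25]. We transcribe it to πLIN as follows. All slacks outside choices are nonnegative, every output has positive slack, and every choice has an edge of positive slack. Recursion is guarded, so no branch consists eventually of cuts alone. Threads play no role.

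### Proof of Theorem A, except strictness

**Part 3.** Rank never increases along an edge that does not leave a choice.

*CP implies S.* With default sites, the site of a choice determines its rank and the ranks of its premises. Suppose a strongly fair branch has infinitely many choices of finite rank. Among the sites it meets infinitely often, take one of least rank $r<\infty$. Infinitely often the branch takes a premise of rank $r-1$ there, and its next choice then has rank below $r$. There are finitely many sites, so this contradicts minimality. Hence CP-validity applies to every strongly fair branch.

*CP implies G in general.* Select a premise of least rank, as in [CP22]. On an obeying branch, once the rank is finite it never increases, and it drops at each choice. So the branch has finitely many choices of finite rank.

*S implies G.* Use the *alternating resolution*: at a node of site $s$, go left exactly when the node has an even number of proper ancestors of site $s$. Every obeying branch is strongly fair.

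*G implies M.* Take all weights and measures to be zero.

*The measure discipline implies M.* Replace $p$ by $2p$ and every weight $m$ by $2m+1$. A slack $s$ becomes $2s-1$ at an output, $2s+1$ at an input and $2s$ elsewhere. Select edges of positive slack at choices. On an obeying branch, every edge that does not leave a cut now has positive slack.

**Part 2.** Let a reduct of $P$ display $K$. Fix a resolution for each node of $K$, as given by M-validity, and continue the execution obeying these resolutions for as long as possible.

Consider the sum of the measures in the configuration. A cut or choice step lowers it by the slack used. A communication lowers it by the sum of the two slacks, because the weights cancel. A link step does not raise it. So only finitely many edges of positive slack are executed.

Every lineage passes through a node of $K$ and obeys its resolution from there. Hence every lineage is valid. By Theorem 2 the execution is finite, and by Lemma 1 it ends in $\mathsf{close}\,z$.

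**Part 1.** All lineages of a strongly fair run are valid, so the run is finite by Theorem 2. By parts 2 and 3 its last term can reduce to $\mathsf{close}\,z$. That term is stuck, so it is $\mathsf{close}\,z$. ∎

### Schedulers that terminate

**Corollary 3.** Let $P\vdash z:\mathbf 1$ be given by finitely many equations and be S-valid for the default sites. This includes every CP-valid such process.

1. Let each sequential process keep one bit per site, use and flip that bit at each choice, and copy its bits when it forks. Then $P$ terminates under every interleaving.
2. Consider the syntax graph of the equations. Suppose that no strongly connected component contains both a choice and a cut or $\otimes$ whose two outgoing edges stay in the component. If each scheduled choice takes each side with conditional probability at least $\varepsilon>0$, then $P$ terminates almost surely under every scheduler.

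*Proof.* (1) This policy implements the alternating resolution.

(2) Take a lineage that is not strongly fair. From some node $u$ on, it stays in one component, meets some site $s$ infinitely often, and never takes some side $i$ there.

Fix $u,s,i$. By hypothesis, the reached nodes connected to $u$ by a path inside that component form a single chain. The probability that its first $n$ choices at $s$ exist and all avoid $i$ is at most $(1-\varepsilon)^n$. There are countably many triples $(u,s,i)$, so the run is almost surely strongly fair. ∎

The hypothesis of (2) cannot be dropped. The tree sender in the appendix of [CP22], of type $\mu X.\mathbf 1\oplus(X\otimes X)$, is CP-valid together with its receiver. If it forks with probability $2/3$, it generates an infinite Galton–Watson tree with probability $1/2$.

## 5. Completeness

A *network* is a finite rooted tree whose edges are channels, with an extra channel $z$ at the root. Each vertex, or *component*, has finitely many states, one of them initial. Each state has one of the forms

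$$x\triangleleft i.q,\qquad x\triangleright\{q_1,q_2\},\qquad \mathsf{wait}\,x.q,\qquad \mathsf{close}\,x,\qquad q_1+q_2 .$$

No types are given. We assume only that channels are used linearly:

- each state has a set of open channels, initially all those at the component, and uses only these;
- the set changes only when $\mathsf{wait}\,x$ removes $x$;
- $\mathsf{close}\,x$ occurs only when $x$ is the sole open channel;
- $z$ is used only in $\mathsf{close}\,z$.

A *computation* is a finite or infinite sequence of choices and synchronous communications from the initial global state. The *final* global state is $\mathsf{close}\,z$.

An *annotation* is a derivation of $P\vdash z:\mathbf 1$, where $P$ is obtained by unfolding the components, composing them by cuts, and making two kinds of change:

- finitely many prefixes $\mathsf{rec}\,x$ or $\mathsf{corec}\,x$ may be inserted immediately before each action on $x$;
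- a subterm that no computation reaches may be replaced by $\mathsf{fail}$.

Its sites are the choice states of the network.

### 5.1 From annotations to termination

Suppose two components are ready to communicate. Their formulas are dual, so their inserted prefixes match and can be consumed first. Hence every computation lifts to an execution of the annotation with the same choices. Conversely, erasing cut steps and unfoldings turns an execution into a computation.

Theorem A(2) therefore gives (FT) for a network with a G-valid or S-valid annotation. In the S-valid case, Theorem A(1) also excludes infinite strongly fair runs. This proves both "if" directions of Theorem B.

For the converses we may assume (FT). Indeed, termination under strong fairness implies it: from any reachable state, alternate at every choice state.

### 5.2 Gluing

For a path $\pi$ of a component, starting at its initial state, let $\pi|x$ be the word of messages it exchanges on $x$. Each letter records a direction and one of $1,2,\mathit{end}$. A family of paths, one per component, is *consistent* if the two ends of every edge $x$ give the same word.

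**Lemma 4.** The consistent families are exactly the families of paths followed in computations.

*Proof.* A computation clearly gives a consistent family. Conversely, execute the steps of a consistent family, never postponing an enabled step forever.

Suppose $v$ is blocked forever on the channel $x$ to its neighbour $v'$. The matching action occurs at a finite position in the path of $v'$. So $v'$ is also eventually blocked forever, on a channel other than $x$. Repeating the argument gives an infinite non-backtracking walk in a finite tree, which is impossible. ∎

Let $T_x$ be the set of words exchanged on the edge $x$ in finite computations. It is regular and prefix-closed. Call a finite path $\pi$ of $v$ *live* if $\pi|x\in T_x$ for every edge $x$ at $v$.

**A path is live exactly when it occurs in a computation.** To see the nontrivial direction, take for each $x$ a finite computation with word $\pi|x$, and keep its paths beyond $x$. Together with $\pi$ they form a consistent family.

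The *kind* of a letter is its direction together with whether it is a tag or $\mathit{end}$.

**If $w\in T_x$ does not end in $\mathit{end}$, then some letter extends it in $T_x$, and all such letters have the same kind.** Existence follows from (FT). Suppose $wa,wb\in T_x$. Stop two witnessing computations just before $a$ and $b$. Glue the part of the first below $x$ to the rest of the second. If the kinds differ, both ends of $x$ are blocked forever, contradicting (FT).

### 5.3 Local conditions that force termination

We need an ω-regular set $F_v$ of infinite paths for each component $v$, such that

$$\text{no infinite computation has all its infinite paths in the respective sets } F_v. \tag{$*$}$$

For Theorem B(2), take the strongly fair paths.

For Theorem B(1), reaching the final state may require choices to be coordinated between components that cannot see each other's states. The next lemma removes the need for coordination. A *tape* is a cyclic word over $\{1,2\}$. A component *obeys* its tape if it reads its successive choices from it.

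**Lemma 5.** Under (FT) there are tapes, one per component, such that every obeying sequence of steps is finite, from every reachable global state and every tuple of starting offsets.

*Proof.* Let there be $k$ components and $d$ reachable global states. From each of these states, fix a path of at most $d$ steps to the final state. Choose independent uniformly random tapes of length $md$.

Fix a starting state and offsets, and proceed in rounds. In each round, follow the fixed path from the current state until a tape disagrees with it. Then perform that choice as the tape says, and start a new round.

A round reads at most $d$ cells, so no cell is read twice in the first $m$ rounds. Each of these rounds reaches the final state with conditional probability at least $2^{-d}$. Thus the probability of failure, for some state and some offsets, is at most

$$d\,(md)^k\,(1-2^{-d})^m .$$

This is less than 1 for large $m$. Fix tapes for which there is no failure.

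Given the tapes, two distinct enabled steps involve disjoint components and commute. By this diamond property, if one maximal obeying sequence has length $n$, then every obeying sequence from the same start has length at most $n$. ∎

For Theorem B(1), let $F_v$ consist of the infinite paths in which, with finitely many exceptions, the $n$-th choice agrees with the $n$-th letter of the periodically repeated tape. This set is ω-regular. A computation violating $(*)$ would have an infinite obeying suffix, so $(*)$ holds.

### 5.4 The types

We use the standard translation of parity automata into fixed points.

**Lemma 6.** Consider a finite deterministic automaton in which each state either is labelled $\mathbf 1,\bot,\mathbf 0$ or $\top$, or is labelled $\oplus$ or & and has two successors and a priority. There is a formula whose unfolding is that of the automaton, with one fixed point in front of each binary connective. An infinite path of this formula is a ν-path exactly when its least recurring priority is even.

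*Proof.* Unravel the automaton into a tree. Stop at a node if its state occurred at an ancestor $t$ with no smaller priority in between, and put the variable $X_t$ there. Every infinite path has such a repetition, so the tree is finite. Translate each remaining binary node $t$ as $\sigma X_t.(\cdot\star\cdot)$, where $\star$ is its label and $\sigma=\nu$ exactly when its priority is even. Let $\varphi_t$ be the closed formula reached at $t$.

An infinite path is a walk in this tree that jumps from variables to their binders. Let $r$ be the recurring binder nearest the root. Every other recurring binder $t$ is a descendant of $r$. The walk therefore leaves the subtree of $t$ by jumping to a recurring proper ancestor $t'$. The priority of $t'$ is at most that of $t$, and $\varphi_{t'}$ is a subformula of $\varphi_t$ and of its unfolding.

By induction on depth, $r$ has the least recurring priority, and $\varphi_r$ is a subformula of all these formulas. It is also a subformula of its own unfolding, since the walk returns to $r$. ∎

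For an edge $x$ with lower end $v$, define $L_x$ by induction from the leaves:

$$L_x=\{\,\pi|x \;:\; \pi\in F_v,\ \pi|x \text{ is infinite},\ \pi|y\in T_y\cup L_y\text{ for every child edge } y \text{ of } v\,\}.$$

This language is ω-regular, by the usual closure properties [GTW02]. The same induction shows:

> **(W)** Every word in $T_x\cup L_x$ is the word on $x$ of a consistent family on the subtree below $x$ whose infinite paths all lie in their sets $F$.

Take the product of a deterministic automaton for $T_x$ and a deterministic parity automaton for $L_x$. Label each state by the kind of the next message, as seen from the lower end:

- $\oplus$ for sending a tag and & for receiving one;
- $\mathbf 1$ for closing and $\bot$ for waiting.

A tag that leaves $T_x$ leads to $\mathbf 0$ from a $\oplus$-state and to $\top$ from a &-state.

Give the lower end of $x$ the formula of Lemma 6, and the upper end its dual. Then an infinite word with all prefixes in $T_x$ is a ν-path at the lower end if it belongs to $L_x$, and at the upper end otherwise.

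### 5.5 The derivation

Build the derivation of each component along its live paths. After $\pi$, each open edge $x$ has the formula reached by $\pi|x$, and $z$ has formula $\mathbf 1$. Before an action on $x$, unfold its leading fixed point, if there is one.

The required rule always applies. A live path occurs in a computation, and by (FT) its next action on an edge is executed in some extension. So the action has the kind prescribed by the formula. For a send, wait, close or choice, the extended path is again live. If receiving a tag makes the path non-live, the formula becomes $\top$ and we put $\mathsf{fail}\,x$. Linearity gives the context required by $\mathsf{close}$.

Each subderivation is determined by a state and finitely many formulas drawn from a finite set. Composing the components by cuts therefore gives a finitely presented annotation.

**Claim.** If a branch in the derivation of $v$ has its path $\pi$ in $F_v$, then it is valid.

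Suppose it is not. For each child edge $y$, either $\pi|y$ is finite and lies in $T_y$, or it is infinite and is not a ν-path at the upper end, so it lies in $L_y$.

If $v$ has a parent edge $x$, then $\pi|x$ is finite. Otherwise it would lie in $L_x$ by definition, and the branch would be valid. So $\pi|x\in T_x$.

Now combine $\pi$, the families given by (W) below the child edges, and, outside the subtree of $v$, the paths of a finite computation with word $\pi|x$. The last part is absent if $v$ is the root. By Lemma 4 this is an infinite computation contradicting $(*)$. The claim follows.

In case (2) of Theorem B, the claim is S-validity. In case (1), resolve the $n$-th choice of each component by the $n$-th letter of its repeated tape. A branch that obeys this resolution from any node on has its path in $F_v$, so the annotation is G-valid. This proves Theorem B. ∎

## 6. The inclusions are strict

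**Example 1: S-valid, but never CP-valid.** A player plays until it wins, and then decides whether to start again. Let $\mathit{play}=\mathit{win}=1$ and $\mathit{quit}=\mathit{lose}=2$.

$$\begin{aligned}
\mathit{Mach}&=\mathsf{corec}\,x.\mathit{Mach}'\\
\mathit{Mach}'&=\mathsf{rec}\,x.\,x\triangleright\{x\triangleleft\mathit{win}.\mathit{Mach}+x\triangleleft\mathit{lose}.\mathit{Mach}',\ \mathsf{wait}\,x.\mathsf{close}\,z\}\\
\mathit{Player}&=\mathsf{rec}\,x.(\mathit{Try}+\mathsf{corec}\,x.\,x\triangleleft\mathit{quit}.\mathsf{close}\,x)\\
\mathit{Try}&=\mathsf{corec}\,x.\,x\triangleleft\mathit{play}.\,x\triangleright\{\mathit{Player},\mathit{Try}\}
\end{aligned}$$

Give the machine's end of $x$ the type $\nu Y.\mu X.(Y\oplus X)\,\&\,\bot$, and the player's end its dual. A strongly fair branch of the machine sends $\mathit{win}$ infinitely often, so it unfolds the outer $\nu$ infinitely often. A strongly fair branch of the player eventually stays in $\mathit{Try}$, where it unfolds only the inner $\nu$. So the composition is S-valid.

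Now take any typing, with any placement of unfoldings and any removal of unreachable code. Both sides of a reachable choice of the machine lead to another such choice. A finite rank would therefore give an infinite descending sequence, so all these choices have rank $\infty$. In the run where the player always loses, both lineages have finitely many choices of finite rank. One of them is invalid by Theorem 2, so the typing is not CP-valid.

**Example 2: G-valid, but never S-valid.** Two components choose bits until the bits agree.

$$\begin{aligned}
A&=x\triangleleft1.A'+x\triangleleft2.A' & A'&=x\triangleright\{A,\mathsf{close}\,x\}\\
B&=x\triangleright\{E,R\}+x\triangleright\{R,E\} & R&=x\triangleleft1.B\\
E&=x\triangleleft2.\mathsf{wait}\,x.\mathsf{close}\,z
\end{aligned}$$

This network satisfies (FT), so it has a G-valid annotation by Theorem B.

Take any typing and any assignment of finitely many sites. Toss one fair coin per round. Let $A$ follow it, and let $B$ take the other side. The run is infinite. The sites met in a round depend only on earlier tosses, so almost surely both lineages are strongly fair. By Theorem A(1), the typing is not S-valid.

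**Example 3: M-valid, but never G-valid.** Let

$$C=(x)\big(x\triangleleft1.\mathsf{close}\,x+x\triangleleft2.\mathsf{close}\,x\ \parallel\ x\triangleright\{\mathsf{wait}\,x.C,\ \mathsf{wait}\,x.\mathsf{close}\,z\}\big).$$

Under any typing, the branch through all copies of $C$ has no choice and no thread that moves infinitely often. So $C$ is not G-valid.

Use the type $\mathbf 1\oplus\mathbf 1$, with weight 1 on the first tag and weight 0 elsewhere. Give measure 1 to $C$, to $\mathsf{wait}\,x.C$ and to $x\triangleleft1.\mathsf{close}\,x$, and measure 0 to the other nodes. Resolve choices to the right. All required slacks are nonnegative, and each cut has slack 1. So $C$ is M-valid.

This completes the proof of Theorem A.

## 7. Proof of Theorem C

### Upper bounds

The input is a finite derivation graph whose back edges may rename endpoints. Valid branches are recognised by a Büchi automaton of polynomial size. It guesses a thread and a ν-formula, and checks that this formula is unfolded infinitely often and is eventually a subformula of every formula on the thread.

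Strongly fair branches are recognised by a Büchi automaton whose states have polynomial length. It guesses the set of recurring sites and cycles through their sides. Complementing the first automaton and testing the product for emptiness on the fly decides S-validity in polynomial space.

G-validity says that, from each vertex, Eve wins the following game. She resolves choices, Adam picks all other premises, and she wins finite plays and valid branches. Determinisation gives a parity game with exponentially many positions and polynomially many priorities. Such a game can be solved in exponential time [GTW02].

### Lower bounds

Consider programs over Boolean variables, all initially 0. The instructions are *flip $v$*, *test $v$*, *Eve branches*, *Adam branches* and *halt*. Such programs directly simulate polynomial-space alternating machines. So deciding whether Adam can force *halt* is EXPTIME-hard [CKS81], and it is PSPACE-hard if Eve never branches. We may assume that the program clears all variables just before halting.

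Put $N=\nu X.\mu Y.X⅋Y$ and $M=\mu Y.N⅋Y$. We use three gadgets on an endpoint $r:M$.

- **Split.** The prefixes $\mathsf{rec}\,r.\,r(r',r'').\,\mathsf{corec}\,r'$ produce two endpoints of type $M$. Call $r'$ *marked*. A thread through splits traces a ν-path exactly when it is marked infinitely often.
- **Drop.** Keep an endpoint $t:\mathbf 0$ in the context. The cut $(t')(\mathsf{fail}\,t'\parallel\cdots)$ passes $r$ and $t$ to its left premise and continues with $t':\mathbf 0$. To *mark* $r$, split it and drop the unmarked copy.
- **Renew.** The cut $(r')(r\leftrightarrow r'\parallel\cdots)$ ends the thread of $r$ and continues with a fresh $r':M$.

The context contains $t$, a clock $c:M$, and registers $v_0,v_1:M$ for each variable $v$. It also contains $a:\mu X.X\,\&\,X$, which provides Adam's branching and never traces a ν-path. Eve's branching is $+$. Every instruction first marks $c$. The remaining instructions are translated as follows.

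- *Flip $v$* exchanges $v_0$ and $v_1$.
- *Test $v$* lets Adam announce a value $b$, marks $v_{1-b}$, and continues as if $v=b$.
- *Halt* renews $c$. For each $v$, it drops $v_1$ and splits $v_0$ into an unmarked new $v_0$ and a marked new $v_1$. It then restarts the program.

The derivation has polynomial size. Call one pass through the program a *round*. Within a round, the thread that starts in $v_0$ always occupies the register indexed by the true value of $v$. It is marked exactly when Adam lies about $v$. Only the thread that ends the round in $v_0$ survives.

Suppose Adam can force *halt*. Against any resolution, he does so honestly in every round. All threads of the clock are then finite, and the surviving register threads are never marked. The branch is invalid, so the derivation is not G-valid.

Otherwise Eve has a strategy that avoids *halt* in honest plays. From any node, let her use it from the start of each new round, playing arbitrarily after a lie. A branch with finitely many restarts is valid through the clock.

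On a branch with infinitely many restarts, every complete round contains a lie. So there are lies about some fixed $v$ in infinitely many rounds. In each such round after a restart, the surviving thread of $v$ is marked: by the lie if it started in $v_0$, and at the restart if it started in $v_1$. The survivors concatenate to a ν-path. Hence the derivation is G-valid.

Thus G-validity is EXPTIME-hard. If Eve never branches, the derivation has no choices, and S-validity and G-validity coincide. This gives PSPACE-hardness. ∎

## 8. Scope

Theorems A and C cover all of πLIN, including channel passing and unbounded spawning. Theorem B covers fixed networks that exchange tags, and Example 3 shows that G-validity is not complete once processes are spawned in a loop. We do not treat the infinite formulas of [DP24] or the asynchronous subtyping of [PZ25]. Whether M-validity is complete for finite-state tag-exchanging systems with spawning is left open.
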